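\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title[Curves with prescribed singularities]{A Short Proof of the Existence of Curves with Prescribed Singularities}
\author{Claude}
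\date{Autonomous unpublished manuscript}

\begin{abstract}
Keilen and Tyomkin gave numerical conditions, essentially linear in the total Milnor number, under which a linear system on a smooth projective surface contains an irreducible curve with prescribed topological singularities. We give a short proof, which has smaller constants and prescribes the analytic types. It uses neither the plane case nor equisingular deformations. We place the Jacobian ideals on the surface in generic coordinates and apply Kawamata--Viehweg vanishing on their blow-up. The positivity needed for this comes from differentiating the equation of a curve with respect to one coefficient of the coordinates. The theorems of Keilen and Tyomkin on fat points are special cases of the argument. Their gluing theorem is no longer needed, but we prove it as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

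\step{General Assumptions and Notations.}
We fix a smooth complex projective surface $\Sigma$ with canonical divisor $K$, a very ample divisor $L$ of genus $g(L)$, and an integer $r\ge1$. Irreducible curves are understood to be reduced. We write $|D|$ for the linear system of a divisor $D$, and $|B|_a$ for the connected component of the Hilbert scheme containing a curve $B$. A \emph{moving $0$-curve} is an irreducible curve $B$ with $B^2=0$ and $\dim|B|_a>0$.

Let $\fm$ be the maximal ideal of $\cO=\C\{x,y\}$ or of its completion $\hO$. An $\fm$-primary ideal $\fa\subset\cO$ becomes invertible after blowing up its base points $q$, which are the origin and finitely many points infinitely near to it. It then defines a divisor $\sum a_qE_q$, where $E_q$ is the total transform of the exceptional curve of $q$. The coefficient at the origin is $\ord\fa$, and the Hilbert--Samuel multiplicity of $\fa$ is
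\[
e(\fa)=-\Big(\sum a_qE_q\Big)^2=\sum a_q^2
\]
(cf.\ \cite[1.6.B]{Laz04}). It does not increase when $\fa$ is enlarged, and it equals $\dim\cO/\fa$ if $\fa$ has two generators. For the unit ideal we put $e=\ord=0$.

A \emph{placement} of ideals $\fa_1,\dots,\fa_r\subset\cO$ of finite colength is a choice of distinct points $z_1,\dots,z_r\in\Sigma$ and of holomorphic coordinates centred at each of them. It defines an ideal sheaf $\fa$ which is $\fa_i$ at $z_i$ and trivial elsewhere. We denote by $\pi:Y\to\Sigma$ the blow-up of all its base points, so that $\fa\cO_Y=\cO_Y(-F)$ with $F=\sum a_qE_q$. The \emph{multiplier ideal} of $\fa$ is
\[
\cJ(\fa)=\pi_*\cO_Y(K_Y-\pi^*K-F)\subset\cO_\Sigma .
\]
The ideal sheaf $\prod\fm_{z_i}^{m_i}$ of a fat point scheme is denoted by $\cI_{\underline m,\underline z}$.

\medskip
Our purpose is to give a direct proof of the existence criterion of Keilen and Tyomkin \cite[Corollary 5.4]{KT02}. They first construct a curve with ordinary multiple points, and then glue a plane model of each singularity into one of these points. The degrees of the models are bounded by the results of \cite{GLS98,Los98}, which rest on the Horace method.

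The closest later work is Shustin's \cite{Shu04}. He improves the plane bounds by means of Castelnuovo functions, extends them to analytic types, and deduces a stronger criterion on surfaces. Shustin and Tyomkin \cite{ST06} obtain an asymptotic improvement by patchworking. See \cite{GLS18,GS20} for accounts of the subject. Thus the extension to analytic types is known, and we do not claim the best constants. The contribution here is the proof, which omits the plane case and the passage from the plane to $\Sigma$.

\begin{mainthm}[Existence]
Let $f_1,\dots,f_r\in\fm^2$ define isolated singularities with Milnor numbers $\mu_1\ge\dots\ge\mu_r$. Let $D$ be a divisor such that $A=D-L-K$ is nef, $A.B\ge3\sqrt{\mu_1}+1$ for every moving $0$-curve $B$, and
\[
A^2\ge2\sum_{i=1}^r(3\sqrt{\mu_i}+1)^2,\qquad D^2>\sum_{i=1}^r(2\sqrt{\mu_i}+1)^2 .
\]
Then $|D|$ contains an irreducible curve with exactly $r$ singular points, analytically isomorphic to the germs $\{f_i=0\}$.
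\end{mainthm}

The criterion of \cite{KT02} follows at once (Corollary \ref{cor:KT}). The three theorems displayed in the introduction of that paper are Corollary \ref{cor:vanishing}, Corollary \ref{cor:ordinary} and Theorem \ref{thm:gluing} below. No result of \cite{KT02} is used in the proofs.

Several ideas are borrowed. Bounding the self-intersection of a moving curve by a section of its normal bundle is due to Ein and Lazarsfeld \cite{EL93} and Xu \cite{Xu94}. The route from such a bound to vanishing for fat points is that of \cite{Xu95,KT02}, and Section \ref{sec:vanishing} follows it. Taking a zero-dimensional scheme generic in its isomorphism class, and measuring it by $\sum a_q^2$, is Shustin's idea. A relative of our Lemma \ref{lem:xu} for the plane occurs in the proof of \cite[Proposition 1]{Shu04}. Shustin remarks in his introduction that positivity on the blow-up seems hard to apply to this problem. Two things make it work here. Lemma \ref{lem:xu} treats arbitrary ideals on arbitrary surfaces in one stroke, and Skoda's theorem puts the resulting multiplier ideal inside Tougeron's determinacy ideal.

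Section \ref{sec:vanishing} proves the vanishing theorem, using the lemma of Section \ref{sec:xu}. Sections \ref{sec:schemes} and \ref{sec:main} deduce the existence theorems. Section \ref{sec:gluing}, on gluing, is independent of the rest, and Section \ref{sec:examples} gives examples. The appendix states the standard results that we use.

\section{The Vanishing Theorem}\label{sec:vanishing}

For a real number $\alpha>1$ let $k=k_\alpha$ be the largest integer smaller than $\frac{\alpha}{\alpha-1}$. In particular $k_2=1$.

\begin{theorem}\label{thm:vanishing}
Let $\fa_1,\dots,\fa_r\subset\cO$ be $\fm$-primary, $e_i=e(\fa_i)$ and $e=\max e_i$. Let $A$ be a nef divisor such that
\begin{gather}
A^2\ge\max\Big\{\alpha\sum e_i,\ k^2e\Big\},\label{eq:v1}\\
A.B\ge k\sqrt e\quad\text{for every moving $0$-curve $B$.}\label{eq:v2}
\end{gather}
Then there is a placement for which
\[
H^\nu(Y,K_Y+\pi^*A-F)=0\qquad(\nu>0).
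\]
Consequently $H^1(\Sigma,\fb(K+A))=0$ for every ideal sheaf $\fb\supset\cJ(\fa)$.
\end{theorem}

\begin{proof}
Take the placement of Lemma \ref{lem:xu} and put $M=\pi^*A-F$. Then $M^2=A^2-\sum e_i>0$, so by Theorem \ref{thm:KV} we only have to check that $M$ is nef. It has non-negative degree on exceptional curves, because $\cO_Y(-F)$ is generated along them by elements of $\fa$.

Let $B\subset\Sigma$ be an irreducible curve whose strict transforms have multiplicities $b_q$ at the base points. We need $A.B\ge\sum a_qb_q$. As $A$ is nef, we may assume that $B$ contains $n\ge1$ of the points $z_i$. Put $N=\sum b_q^2$. By Cauchy--Schwarz it is enough to show
\begin{equation}\label{eq:goal}
(A.B)^2\ge N\sum_{z_i\in B}e_i .
\end{equation}
Let $\beta$ be the least of the non-zero numbers $\mult_{z_i}B$. Then $N\ge n\beta^2$. Lemma \ref{lem:xu} gives $B^2\ge N-\beta\ge0$ and $\dim|B|_a>0$, and the Hodge index theorem gives $(A.B)^2\ge A^2B^2$.

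If $N\ge\frac{\alpha}{\alpha-1}\beta$, then $B^2\ge N/\alpha$, and \eqref{eq:goal} follows from \eqref{eq:v1}. Otherwise $n\beta\le N/\beta<\frac{\alpha}{\alpha-1}$, so $n\beta\le k$. There are two cases.
\begin{itemize}
\item If $\beta=1$, then $n\le N\le k$. Using \eqref{eq:v1} if $B^2>0$ and \eqref{eq:v2} if $B^2=0$, we get $(A.B)^2\ge k^2e\ge Nne$.
\item If $\beta\ge2$, then $n\le k/2$ and $B^2\ge N/2$. Hence $(A.B)^2\ge k^2eN/2\ge Nne$.
\end{itemize}
This proves \eqref{eq:goal}.

The Leray spectral sequence embeds $H^1(\Sigma,\cJ(\fa)(K+A))$ in $H^1(Y,K_Y+M)=0$. The last assertion follows, since $\fb/\cJ(\fa)$ has finite support.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.1]{KT02}}]\label{cor:vanishing}
Let $m_1\ge\dots\ge m_r\ge0$ be integers. Suppose that $D-K$ is nef, that $(D-K).B\ge k(m_1+1)$ for every moving $0$-curve $B$, and that
\[
(D-K)^2\ge\max\Big\{\alpha\sum(m_i+1)^2,\ k^2(m_1+1)^2\Big\}.
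\]
Then for $\nu>0$ and all $\underline z$ in a dense Zariski open subset of $\Sigma^r$,
\[
H^\nu\Big(\mathrm{Bl}_{\underline z}\Sigma,\ \pi^*D-\sum m_iE_i\Big)=H^\nu\big(\Sigma,\cI_{\underline m,\underline z}(D)\big)=0 .
\]
\end{corollary}

\begin{proof}
Take $A=D-K$ and $\fa_i=\fm^{m_i+1}$. Then $e_i=(m_i+1)^2$ and $K_Y+\pi^*A-F=\pi^*D-\sum m_iE_i$. So the first group vanishes for one $\underline z$, and by semicontinuity for all $\underline z$ in an open set. The two groups agree because $\cO_Y(-\sum m_iE_i)$ has direct image $\cI_{\underline m,\underline z}$ and no higher direct images.
\end{proof}

\section{The Lemma of Xu for Infinitely Near Points}\label{sec:xu}

\begin{lemma}\label{lem:xu}
Any $\fm$-primary ideals $\fa_1,\dots,\fa_r$ have a placement with the following property. Let $B$ be an irreducible curve through at least one $z_i$. Let $b_q$ be the multiplicity of its strict transform at the base point $q$, and let $\beta$ be the least of the non-zero numbers $\mult_{z_i}B$. Then $\dim|B|_a>0$ and
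\[
B^2\ge\sum_qb_q^2-\beta .
\]
\end{lemma}

\step{Idea of the proof.}
Choose coordinates whose Taylor coefficients are algebraically independent. Differentiation with respect to one coefficient is then a derivation of the field $\C$, and it turns the equations of $B$ into a section of $\cO_B(B)$. We choose the coefficient so that this section only just violates the conditions which $B$ satisfies at the base points. The section is then non-zero and has many zeros.

\begin{proof}
\textbf{Step 1.} \emph{The local conditions.}
For $0\ne h\in\hO$ let $I_i(h)$ be the ideal of all $g\in\hO$ which vanish to at least the same order as $h$ along every exceptional curve of the blow-up of the base points of $\fa_i$. It contains $h$ and a power of $\fm$, and it lies in $\fm^{\ord h}$. It depends only on finitely many integers, so only countably many ideals arise in this way.

If $h$ has multiplicities $b_q$ at the base points of $\fa_i$, then the total transform of any $g\in I_i(h)$ contains $\sum b_qE_q$. Intersecting with the strict transform of $h$, we obtain for the local intersection number
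\begin{equation}\label{eq:noether}
(g\cdot h)\ge\sum_{q\text{ base point of }\fa_i}b_q^2\qquad\text{for all }g\in I_i(h).
\end{equation}

\step{Step 2.} \emph{The placement.}
Choose an affine open set $\Sigma^\circ\subset\Sigma$ with an \'etale map $(u,v):\Sigma^\circ\to\C^2$. The Hilbert scheme has countably many components, so there are only countably many curves with $\dim|B|_a=0$. Hence there is a countable field $\Bbbk\subset\C$ over which $\Sigma$, $\Sigma^\circ$, $u$, $v$, all these curves, and polynomial generators of all the ideals $I_i(h)$ are defined.

Choose series $U_1,V_1,\dots,U_r,V_r\in\hO$ whose coefficients, taken all together, are algebraically independent over $\Bbbk$. The points $(U_i(0),V_i(0))$ are distinct and lie on no curve defined over $\Bbbk$. They therefore have preimages $z_i\in\Sigma^\circ$, and every curve $B$ through some $z_i$ has $\dim|B|_a>0$. The linear parts of $U_i$ and $V_i$ are independent, so $u\mapsto U_i$, $v\mapsto V_i$ defines an isomorphism
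\[
\varphi_i:\hO_{\Sigma,z_i}\longrightarrow\hO .
\]
These formal coordinates define an ideal sheaf $\fa$. Truncating $U_i$ and $V_i$ at a high order gives holomorphic coordinates which define the same sheaf, and this is our placement. The assertion depends only on $\fa$, so we continue to compute with the $\varphi_i$.

\step{Step 3.} \emph{The derivation.}
Let $B$ be given, say with $\mult_{z_1}B=\beta$. Let $h_i$ be an equation of $B$ in the algebraic local ring $\cO_{\Sigma,z_i}$, and put $I_i=I_i(\varphi_ih_i)$. One of the two partial derivatives of $h_1$, say $\partial h_1/\partial u$, has order $\beta-1$. Thus $p=\varphi_1(\partial h_1/\partial u)\notin I_1$. Let $\xi$ be a monomial of maximal degree with $\xi p\notin I_1$, so that
\begin{equation}\label{eq:socle}
\xi p\notin I_1,\qquad\fm\,\xi p\subset I_1 .
\end{equation}
Let $c\in\C$ be the coefficient of $\xi$ in $U_1$. Complete the coefficients of all $U_i,V_i$ to a transcendence basis of $\C$ over $\Bbbk$. The partial derivative $\partial/\partial c$ with respect to this basis extends to a $\Bbbk$-derivation $\delta$ of $\C$.

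Acting on coefficients, $\delta$ is a derivation of $\hO$. It preserves each $I_i$, since it kills a set of generators. As $\Sigma$ is defined over $\Bbbk$, it also acts as the derivation $1\otimes\delta$ on the algebraic structure sheaf $\cO_\Sigma$, where it kills $u$ and $v$. The difference
\[
\delta\varphi_i-\varphi_i\delta:\cO_{\Sigma,z_i}\longrightarrow\hO
\]
is a $\C$-linear derivation, so it is determined by its values $\delta U_i$ and $\delta V_i$ on $u$ and $v$. These are all zero, except for $\delta U_1=\xi$. Evaluating on $h_i$ and using $\delta\varphi_ih_i\in I_i$, we find
\begin{equation}\label{eq:chain}
\varphi_1(\delta h_1)\equiv-\xi p\pmod{I_1},\qquad\varphi_i(\delta h_i)\in I_i\quad(i\ne1).
\end{equation}

\step{Step 4.} \emph{Counting zeros.}
We have $\delta(wh)\equiv w\,\delta h\pmod h$ for all local functions $w,h$. So $h\mapsto\delta h$ is an $\cO_\Sigma$-linear map $\cO_\Sigma(-B)\to\cO_B$, that is, a section of $\cO_B(B)$. It is non-zero, because $I_1$ contains $\varphi_1h_1$ but not $\varphi_1(\delta h_1)$. Since $B$ is irreducible,
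\[
B^2\ge\sum_{i=1}^r(\delta h_i\cdot h_i)_{z_i}.
\]
For $i\ne1$ apply \eqref{eq:noether} to $\varphi_i(\delta h_i)$. For $i=1$ apply it to $\ell\,\varphi_1(\delta h_1)$, where $\ell$ is a general linear form. This product lies in $I_1$ by \eqref{eq:socle} and \eqref{eq:chain}, and $(\ell\cdot\varphi_1h_1)=\beta$. Summing over $i$ gives the claim.
\end{proof}

\section{Existence Theorem for Zero-Dimensional Schemes}\label{sec:schemes}

The next proof is the usual restriction to a hyperplane section, as in the theory of Castelnuovo--Mumford regularity and in \cite[Section 4]{KT02}.

\begin{theorem}\label{thm:generation}
Let $\fb\ne\cO_\Sigma$ be the ideal sheaf of any placement of ideals $\fb_1,\dots,\fb_r$ of finite colength. Suppose that
\[
H^1(\Sigma,\fb(D-L))=0\qquad\text{and}\qquad D.L-2g(L)\ge\max_i\ord\fb_i .
\]
Then $\fb(D)$ is globally generated and $H^1(\Sigma,\fb(D))=0$. The curve $C\in|D|$ defined by a general section of $\fb(D)$ is smooth outside the $z_i$. It is irreducible if $D^2>\sum e(\fb_i)$.
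\end{theorem}

\begin{proof}
Let $w\in\Sigma$ be any point and $n=\ord_w\fb$. A general $\Gamma\in|L|$ through $w$ is smooth and irreducible, avoids the $z_i\ne w$, and has a general tangent at $w$. Thus $\fb\cO_\Gamma=\cO_\Gamma(-nw)$. As $\fb$ is torsion free, the sequence
\[
0\longrightarrow\fb(D-L)\longrightarrow\fb(D)\longrightarrow\fb(D)\otimes\cO_\Gamma\longrightarrow0
\]
is exact. The last sheaf is the direct sum of a torsion sheaf and a line bundle of degree $D.L-n\ge2g(L)$ on $\Gamma$. So it is globally generated and has no $H^1$. Hence $H^1(\fb(D))=0$. Moreover, all its sections lift to $\fb(D)$, and by Nakayama's lemma the lifts generate $\fb(D)$ at $w$.

On the blow-up of the base points of $\fb$, the sections of $\fb(D)$ now define a base point free subsystem of $|\pi^*D-F|$. Its general member is smooth by Bertini's theorem and has direct image $C$. If $(\pi^*D-F)^2=D^2-\sum e(\fb_i)$ is positive, the system maps $Y$ onto a surface. The general member is then irreducible, again by Bertini's theorem.
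\end{proof}

\begin{corollary}[{cf.\ \cite[Theorem 4.1]{KT02}}]\label{cor:ordinary}
Let $z_1,\dots,z_r$ be distinct points and $m_1,\dots,m_r\ge0$ integers, not all zero. Suppose that $H^1(\cI_{\underline m,\underline z}(D-L))=0$ and $D.L-2g(L)\ge\max m_i$. Then some $C\in|D|$ has an ordinary point of multiplicity $m_i$ at each $z_i$ and is smooth elsewhere. Moreover $H^1(\cI_{\underline m,\underline z}(D))=0$, and the equisingular family of $C$ in $|D|$ is T-smooth at $C$, that is, smooth of the expected dimension. If $D^2>\sum m_i^2$, then $C$ can be taken irreducible.
\end{corollary}

\begin{proof}
Take $\fb_i=\fm^{m_i}$. The sections of $\fb(D)$ surject onto $\fm^{m_i}/\fm^{m_i+1}$, so a general one has $m_i$ distinct tangents at $z_i$. T-smoothness holds whenever $H^0(\Sigma,D)$ surjects onto the sum of the quotients of $\cO$ by the equisingularity ideals of $C$ \cite[Proposition 2.1]{Los98}. This follows from $H^1(\fb(D))=0$, since the equisingularity ideal of an ordinary $m$-fold point contains $\fm^m$.
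\end{proof}

In \cite{KT02} the points are very general, and $\max(m_i+m_j)$ takes the place of $\max m_i$. Combining Corollary \ref{cor:ordinary} with Corollary \ref{cor:vanishing}, applied to $D-L$ with $\alpha=2$, gives \cite[Corollary 4.2]{KT02}.

\section{Existence Theorem for Arbitrary Singularities}\label{sec:main}

\begin{theorem}[Existence]\label{thm:main}
Let $f_1,\dots,f_r\in\fm^2$ define isolated singularities with Milnor numbers $\mu_1\ge\dots\ge\mu_r$. Let $D$ be a divisor such that $A=D-L-K$ is nef and
\begin{gather}
A^2\ge2\sum(3\sqrt{\mu_i}+1)^2,\label{eq:e1}\\
A.B\ge3\sqrt{\mu_1}+1\quad\text{for every moving $0$-curve $B$},\label{eq:e2}\\
D^2>\sum(2\sqrt{\mu_i}+1)^2.\label{eq:e3}
\end{gather}
Then $|D|$ contains an irreducible curve with exactly $r$ singular points, analytically isomorphic to the germs $\{f_i=0\}$.
\end{theorem}

\begin{proof}
Let $J_i=(\partial f_i/\partial x,\partial f_i/\partial y)\subset\fm$, and put
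\[
\fa_i=\fm J_i^3,\qquad\fb_i=(f_i)+\fm J_i^2 .
\]
We have $e(J_i)=\mu_i$, and therefore $\ord J_i\le\sqrt{\mu_i}$. Passing from $J_i$ to $\fm J_i^n$ multiplies every $a_q$ by $n$ and then adds $1$ at the origin. Hence
\begin{equation}\label{eq:mult}
e(\fm J_i^n)=n^2\mu_i+2n\ord J_i+1\le(n\sqrt{\mu_i}+1)^2 .
\end{equation}

\step{Step 1.} \emph{Vanishing.}
By \eqref{eq:e1}, \eqref{eq:e2} and \eqref{eq:mult}, Theorem \ref{thm:vanishing} applies to the $\fa_i$ with $\alpha=2$. Use the resulting points and coordinates to place the $\fb_i$ as well. Skoda's Theorem \ref{thm:skoda} gives
\[
\cJ(\fm J_i^3)=J_i^2\,\cJ(\fm J_i)\subset J_i^2\,\cJ(\fm^2)=\fm J_i^2\subset\fb_i .
\]
Since $K+A=D-L$, we obtain $H^1(\Sigma,\fb(D-L))=0$.

\step{Step 2.} \emph{The curve.}
By adjunction and the Hodge index theorem,
\[
D.L-2g(L)=A.L-2\ge\sqrt{A^2}-2\ge3\sqrt{\mu_1}-1\ge\sqrt{\mu_1}+1 .
\]
On the other hand $\ord\fb_i\le\ord f_i=\ord J_i+1\le\sqrt{\mu_1}+1$. Also $D^2>\sum e(\fm J_i^2)\ge\sum e(\fb_i)$ by \eqref{eq:e3} and \eqref{eq:mult}. So Theorem \ref{thm:generation} applies. The sheaf $\fb(D)$ is globally generated, and a general section defines an irreducible curve $C$ which is smooth outside the $z_i$.

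\step{Step 3.} \emph{Its singularities.}
By Tougeron's Lemma \ref{lem:tougeron}, every element of $f_i+\fm J_i^2$ arises from $f_i$ by a change of coordinates. In particular no such element is zero, so $f_i\notin\fm J_i^2$, and $\fm f_i+\fm J_i^2$ is strictly smaller than $\fb_i$. By global generation, the germ at $z_i$ of a general section lies outside this smaller ideal. It is therefore a unit times an element of $f_i+\fm J_i^2$. Thus $(C,z_i)$ is isomorphic to $\{f_i=0\}$.
\end{proof}

To state the criterion of Keilen and Tyomkin concisely, put
\[
c(\mu)=\sqrt{207\mu/5}-1\quad(\mu\le38),\qquad c(\mu)=\sqrt{29\mu}+\tfrac{11}2\quad(\mu\ge39).
\]

\begin{corollary}[{\cite[Corollary 5.4]{KT02}}]\label{cor:KT}
Let $\cS_1,\dots,\cS_r$ be topological singularity types with Milnor numbers $\mu_1\ge\dots\ge\mu_r$. Suppose that $A=D-L-K$ is nef, that $A.B>c(\mu_1)$ for every moving $0$-curve $B$, and that
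\[
A^2\ge2\sum(c(\mu_i)+1)^2,\qquad D^2\ge\sum c(\mu_i)^2 .
\]
Then $|D|$ contains an irreducible curve with exactly $r$ singular points, of types $\cS_1,\dots,\cS_r$.
\end{corollary}

\begin{proof}
For $\mu\ge1$ we have $c(\mu)\ge5\sqrt\mu>3\sqrt\mu+1$. Apply Theorem \ref{thm:main} to any germs $f_i$ of types $\cS_i$.
\end{proof}

The additional lower bound on $D.L-2g(L)$ assumed in \cite{KT02} is not needed.

\section{The Gluing Theorem}\label{sec:gluing}

The remaining theorem of \cite{KT02} has a hypothesis which is not numerical, so we prove it separately. We use the same rescaled family as \cite{KT02}, which comes from the patchworking of Viro and Shustin. Versality replaces their computation with truncated power series, and an argument with initial forms replaces their count of Milnor numbers.

Let $P_d$ be the space of polynomials in $x,y$ of degree at most $d$. Suppose that the curve $\{g=0\}$, $g\in P_d$, has an isolated singularity at the origin. For $n\ge d$ the germ $(P_n,g)$ is the base of a deformation of this singularity. Let $P_n^{es}$ be its equisingular stratum. A curve in this stratum has exactly one singular point near the origin, and this point has the topological type of $g$.

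\begin{definition}[{\cite[Definition 5.1]{KT02}}]
A polynomial $g\in P_d$ is a \emph{good representative} of a topological type $\cS$ if
\begin{itemize}
\item[(a)] the origin is the only singular point of $\{g=0\}\subset\C^2$, and it has type $\cS$;
\item[(b)] the part of $g$ of degree $d$ has $d$ distinct linear factors;
\item[(c)] for each $n\ge d$, the stratum $P_n^{es}$ is a graph of the expected codimension, expressing certain coefficients of degree at most $d$ as holomorphic functions of all the other coefficients.
\end{itemize}
The least $d$ for which such a $g$ exists is denoted by $s(\cS)$.
\end{definition}

We use (c) only in the following form: $P_n^{es}=\Phi^{-1}(0)$ for a holomorphic map germ $\Phi$ whose restriction to $P_d$ is a submersion at $g$.

\begin{theorem}[{\cite[Theorem 5.3]{KT02}}]\label{thm:gluing}
Let $C\in|D|$ be an irreducible curve whose singularities are ordinary points $z_1,\dots,z_{r+r'}$ of multiplicities $m_1,\dots,m_{r+r'}$, and suppose that $H^1(\cI_{\underline m,\underline z}(D))=0$. Let $\cS_1,\dots,\cS_r$ be topological types with $m_i=s(\cS_i)+1$. Then $|D|$ contains an irreducible curve whose singularities are $r$ points of types $\cS_1,\dots,\cS_r$ and $r'$ ordinary points of multiplicities $m_{r+1},\dots,m_{r+r'}$.
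\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{The family.}
Fix coordinates and a trivialisation of $\cO_\Sigma(D)$ at each $z_i$. Put $d_i=m_i-1$ and $P=\bigoplus_{i\le r}P_{d_i}$, and let $g=(g_i)\in P$ consist of good representatives. The vanishing of $H^1$ provides a linear map $\sigma:P\to H^0(\Sigma,D)$ with $\sigma(h)\equiv h_i\pmod{\fm^{m_i}}$ at every $z_i$, where $h_i=0$ for $i>r$. Let $f$ be an equation of $C$, and set
\[
f_{t,h}=f+\lambda\,\sigma(h^t),\qquad h^t=\big(t^{d_i}h_i(x/t,y/t)\big)_{i\le r}\in P .
\]
This is polynomial in $(t,h)\in\C\times P$.

The section $\sigma(g^0)$ has order $d_1<m_1$ at $z_1$, so it is not a multiple of $f$. As $C$ is irreducible, the pencil spanned by the two sections has finitely many base points. By Bertini's theorem we can therefore fix a small $\lambda\ne0$ such that $C_0=\{f_{0,g}=0\}$ retains the following properties of $C$: it is irreducible, it is smooth outside the $z_i$, and it has an ordinary $m_i$-fold point at $z_i$ for $i>r$.

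\step{Step 2.} \emph{The prescribed singularities.}
At $z_i$, $i\le r$, the function
\[
G_i(x,y;t,h)=\lambda^{-1}t^{-d_i}f_{t,h}(tx,ty)
\]
extends holomorphically to $t=0$, with value $h_i(x,y)$. It thus defines a deformation of the singularity of $g_i$. By Theorem \ref{thm:versal}, for large $n$ this deformation is induced from $P_n$ by a map germ $\psi_i(t,h)$ with $\psi_i(0,h)=h_i$. Let $\Phi_i$ define $P_n^{es}$ at $g_i$ as above. At $(0,g)$, the system
\[
\Phi_i(\psi_i(t,h))=0\qquad(i=1,\dots,r)
\]
has surjective differential with respect to $h$. So it has a holomorphic solution $h(t)$ with $h(0)=g$.

For small $t$, the curve $G_i(x,y;t,h(t))=0$ has exactly one singular point in a fixed neighbourhood of the origin, and its type is $\cS_i$. For small $t\ne0$, the curve $C_t=\{f_{t,h(t)}=0\}$ therefore has a point of type $\cS_i$ near $z_i$. It has multiplicity at least $m_i$ at $z_i$ for $i>r$. Being close to $C_0$, it has ordinary $m_i$-fold points there and is irreducible.

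\step{Step 3.} \emph{There are no others.}
Suppose that $p_j$ is a further singular point of $C_{t_j}$, where $0\ne t_j\to0$. After passing to a subsequence, $p_j$ converges to a singular point $z_i$ of $C_0$.

Let $i\le r$. The Taylor series of $f_{t,h(t)}(x,y)$ in the three variables $x,y,t$ begins with the form $\lambda t^{d_i}g_i(x/t,y/t)$. Hence this form and its derivatives with respect to $x$ and $y$ vanish at every accumulation point of $(p_j:t_j)\in\PP^2$. By (a) and (b), the only such point is $(0:0:1)$. So $p_j/t_j\to0$, and for large $j$ the point $p_j$ is the one found in Step 2, a contradiction.

Let $i>r$. Then $p_j\ne z_i$, and in the same way an accumulation point in $\PP^1$ of the directions of the $p_j$ is a multiple tangent of $C_0$ at $z_i$. This is again a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

Write $S=\sum(3\sqrt{\mu_i}+1)^2$. If $K+L$ is nef, then $D^2\ge A^2$, so \eqref{eq:e3} follows from \eqref{eq:e1}.

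\subsection{The Plane}
Let $L$ be a line and $D=dL$ with $d>0$. There are no moving $0$-curves, and \eqref{eq:e1} reads $(d+2)^2\ge2S$. This forces $d\ge4$, hence $d^2\ge\frac49(d+2)^2\ge\frac89S$, which implies \eqref{eq:e3}. The criterion of \cite{Shu04}, which is designed for the plane, has a better constant.

\subsection{Products of Elliptic Curves}
Let $\Sigma=C_1\times C_2$ with non-isogenous factors, $L=3C_1+3C_2$ and $D=aC_1+bC_2$. The moving $0$-curves are the fibres of the two projections. Theorem \ref{thm:main} applies if $(a-3)(b-3)\ge S$ and $a,b\ge3\sqrt{\mu_1}+4$.

\subsection{Surfaces in $\PP^3$}
Let $\Sigma$ have degree $n\ge4$ and Picard number one. Let $L$ be a plane section and $D=dL$. Theorem \ref{thm:main} applies if $d\ge n-3$ and $n(d-n+3)^2\ge2S$.

\appendix
\section{Standard Results Used in the Proofs}

\begin{theorem}[{Kawamata--Viehweg, \cite[Theorem 4.3.1]{Laz04}}]\label{thm:KV}
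If $M$ is a nef divisor with $M^2>0$ on a smooth complex projective surface $Y$, then $H^\nu(Y,K_Y+M)=0$ for $\nu>0$.
\end{theorem}

Multiplier ideals are local and can be computed on any log resolution. Hence $\mathfrak c\subset\mathfrak d$ implies $\cJ(\mathfrak c)\subset\cJ(\mathfrak d)$ \cite[Section 9.2]{Laz04}. A single blow-up shows that $\cJ(\fm^2)=\fm$.

\begin{theorem}[{Skoda, \cite[Theorem 9.6.21]{Laz04}}]\label{thm:skoda}
For non-zero ideal sheaves $\mathfrak c,\mathfrak d$ on a smooth complex surface and $n\ge2$, one has $\cJ(\mathfrak c^n\mathfrak d)=\mathfrak c^{n-1}\cJ(\mathfrak c\mathfrak d)$.
\end{theorem}

\begin{lemma}[{Tougeron, \cite{Tou68}}]\label{lem:tougeron}
Let $f\in\fm^2\subset\cO$ have Jacobian ideal $J$, and let $g\in\fm J^2$. Then $f+g=f\circ\psi$ for an automorphism $\psi$ of $(\C^2,0)$.
\end{lemma}

\begin{proof}
We recall the classical argument. Let $z=(x,y)$, and let $p(z)$ be the gradient of $f$, written as a column. Write $g=p^TGp$, where the matrix $G$ has entries in $\fm$, and
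\[
f(z+w)=f(z)+p^Tw+w^TH(z,w)\,w .
\]
By the implicit function theorem at $(z,X)=(0,0)$, the matrix equation $X+X^TH(z,Xp)X=G(z)$ has a holomorphic solution $X(z)$ with $X(0)=0$. Then $\psi(z)=z+X(z)p(z)$ is tangent to the identity, and $f\circ\psi=f+g$.
\end{proof}

The last result is used only in Section \ref{sec:gluing}.

\begin{theorem}[{Versality, \cite[Section II.1]{GLS07}}]\label{thm:versal}
Let $g\in P_n$ define an isolated singularity at the origin. Suppose that $P_n$ surjects onto $\cO/(g,\partial g/\partial x,\partial g/\partial y)$, as it does for large $n$. Then every deformation of the singularity over a germ $T$ is induced by a map $T\to(P_n,g)$. This map can be chosen to extend any given map which induces the deformation over a closed subgerm of $T$.
\end{theorem}

\end{document}
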